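\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Non-quasi-homogeneous singularities and syzygies]{Optimal bounds for non-quasi-homogeneous singularities of projective hypersurfaces and Jacobian syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated singular point of a hypersurface of degree $d$ in $\PP^n$ fails to be quasi-homogeneous exactly when all Jacobian syzygies vanish there. We prove a quantitative form of this criterion. The syzygies cut out a scheme of length $\mu-\tau$, which we bound by an explicit sum of Hodge numbers. The bound is the exact maximum in every dimension when $d$ is even, and in every degree when $n\le4$. For plane curves we also find the optimal bound in terms of the least degree $r$ of a syzygy, for $r\le d/2$.
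\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how far the singularities of a projective hypersurface can be from quasi-homogeneous, as measured by its Jacobian syzygies. Let $V=V(f)\subset\PP^n$, $n\ge2$, have degree $d\ge3$ and only isolated singularities. Let $M_f$ be a matrix whose columns generate the syzygies of the partial derivatives of $f$. Andrade, Beorchia, Dimca and Mir\'o-Roig \cite[Theorem 1.1]{ABDM} proved that a singular point $p$ is quasi-homogeneous if and only if $M_f(p)\neq0$. Liao and Zhang \cite{LZ}, building on \cite{R}, extended this to a test for strong Euler homogeneity of arbitrary singularities. These results do not say in which degree a non-vanishing syzygy appears, nor how large the scheme where the syzygies vanish can be.

Fix a linear form $\ell=\sum a_ix_i$ vanishing at no singular point. The entries of the row $(a_0,\dots,a_n)M_f$ define a scheme, and we denote by $\Delta_f$ its part supported on ${\rm Sing}\,V$. Put
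\[
(1+t+\dots+t^{d-2})^{n+1}=\sum_k h_kt^k,\qquad k_0=\Big\lfloor\frac{(n+1)(d-2)}2\Big\rfloor,\qquad B(n,d)=\sum_{i\neq0}h_{k_0+id}.
\]
For example $B(2,d)=\lfloor (d-3)^2/4\rfloor$ and $B(3,d)=2\binom{d-1}{3}$. For $n=2m+1$, the number $B(n,d)$ is $b_{2m}-h^{m,m}$ for a smooth hypersurface of degree $d$. For fixed $n$ it grows like a positive multiple of $d^n$. Our main result is the following.

\begin{theorem}\label{main}
Let $V\subset\PP^n$ be a hypersurface of degree $d\ge3$ with only isolated singularities, and let $p$ be a singular point.
\begin{enumerate}
\item The length of $\Delta_f$ at $p$ is $\mu_p(V)-\tau_p(V)$.
\item If $p$ is quasi-homogeneous, the least degree of a syzygy not vanishing at $p$ is $n(d-2)-s_p$. Here $s_p$ is the least degree of a form which vanishes on the colength one subscheme of the Jacobian scheme obtained by shortening it at $p$, but not on the whole Jacobian scheme.
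\item One has
\[
\deg\Delta_f=\mu(V)-\tau(V)\le B(n,d).
\]
\item If $d$ is even or $n\le4$, equality holds in {\rm(3)} for some $V$. For all $n$ and $d$, some $V$ has $\deg\Delta_f\ge B(n,d)-(d-1)^{n-2}$.
\end{enumerate}
\end{theorem}

Part (1) contains the criterion of \cite{ABDM}. It is elementary, and for curves the same length appears in \cite{LZ,DS3}. Part (2) is a pointwise version of the duality between syzygies and defects of linear systems in \cite{D2}. The substance of the theorem lies in (3) and (4).

The proof of (3) starts from the idea behind Varchenko's semicontinuity theorem \cite{V1}: the vanishing cohomology is controlled by the cohomology of a smoothing, up to a defect. We show that the classes in the defect lift to the kernel of multiplication by the local equation, so that they cost nothing. For (4) we deform a chain polynomial and use the quadric $y_1y_2+y_3y_4+\cdots$ as a Lefschetz operator. This is where the parity of $d$ enters. We do not know whether $B(n,d)$ is attained for odd $d$ and $n\ge5$.

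Local bounds for $\mu-\tau$ are known from \cite{Wh,A1,A2,JKSY}. For curves, Almir\'on's inequality $\mu/\tau<4/3$ gives the leading term of (3). For surfaces, (3) can also be deduced from Wahl's inequality \cite{Wh}. We know of no earlier global bound of this kind in higher dimension.

In the planar case, $\mu(C)-\tau(C)$ is the degree of the scheme residual to the graph of the polar map in \cite[Section 4]{ABDM}. The introduction of that paper asks for a bound on it in terms of the degrees of the syzygies. We give the following answer.

\begin{theorem}\label{plane}
Let $C$ be a reduced plane curve of degree $d\ge3$, and let $r$ be the least degree of a Jacobian syzygy. Assume $1\le r\le d/2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\mu(C)-\tau(C)\le(r-1)(d-2-r)$.
\item[(b)] $C$ is free, and its $m\ge3$ components are the supports of members of a pencil whose general member is an affine line outside the base locus. Moreover
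\[
\mu(C)-\tau(C)=(r-1)(d-2-r)+m-2,\qquad m-1\le\frac{d-1}{r+1}.
\]
\end{enumerate}
Equality occurs in {\rm(a)} for every $(d,r)$. In {\rm(b)}, equality occurs in the bound on $m$ for every $r\ge1$ and $m\ge3$.
\end{theorem}

The proof uses an inequality of Walther \cite{W}, as in the work of Dimca and Sticlaru \cite{DS2} on their conjecture that rational cuspidal curves are free or nearly free. That conjecture was recently proved by Zhang \cite{Z}. The irreducible case of Theorem \ref{plane} is closely related to it, and we claim no priority for that case.

The paper is organized as follows. Section 2 collects the results that we quote. Sections 3, 4 and 5 prove parts (1)--(2), (3) and (4) of Theorem \ref{main}, respectively. Section 6 treats plane curves, and Section 7 lists what remains open.

\section{Notation and background}

Let $R=\CC[x_0,\dots,x_n]$ and $c=d-1$. A Jacobian syzygy is a vector $\rho=(A_0,\dots,A_n)$ with $\sum A_i\partial_if=0$. We also regard it as a vector field. The Jacobian scheme $\Sigma_f$ is defined by the partials of $f$.

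If $g$ is a local equation of $V$ at $p$, with Jacobian ideal $J_g$, then $M(g)=\sO_p/J_g$ has dimension $\mu_p$ and $M(g)/(g)$ has dimension $\tau_p$. Thus
\begin{equation}\label{rank}
\mu_p-\tau_p=\text{the rank of multiplication by $g$ on }M(g).
\end{equation}
By K.~Saito's theorem \cite{S}, this number vanishes if and only if $p$ is quasi-homogeneous. We write $\mu(V)$ and $\tau(V)$ for the sums over all singular points.

\subsection{Lefschetz forms}
Write $[j]=1+t+\dots+t^{j-1}$, and let $\gamma_j$ be the central coefficient of $[c]^j$. So $\gamma_0=\gamma_1=1$ and $\gamma_{n+1}=h_{k_0}$. Averaging over the $d$-th roots of unity gives
\begin{equation}\label{Bformula}
B(n,d)=\frac{c^{n+1}+(-1)^n}{d}+\varepsilon_n-\gamma_{n+1},
\end{equation}
where $\varepsilon_n=1$ for $n$ odd and $\varepsilon_n=0$ for $n$ even.

Let $A$ be a graded Artinian Gorenstein algebra with socle degree $\sigma$ and Hilbert series $H_A$. We call a form $P$ of degree $j$ \emph{Lefschetz} if $P:A_i\to A_{i+j}$ is injective whenever $2i+j\le\sigma$. This is an open condition. By duality such a $P$ is surjective when $2i+j\ge\sigma$, so
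\begin{equation}\label{coker}
\dim A/(P)=\text{the central coefficient of }[j]\,H_A .
\end{equation}
By Stanley's theorem \cite{St}, all powers of a general linear form are Lefschetz on a monomial complete intersection.

\subsection{The $V$-filtration}
Let $G:(\CC^N,0)\to(\CC,0)$ have an isolated critical point. Let $H$ be the middle cohomology of its Milnor fibre with Steenbrink's mixed Hodge structure \cite{Ste}, and let $H_1$ be its unipotent part. Put $\Omega_G=\Omega^N/dG\wedge\Omega^{N-1}$.

For an $N$-form $\omega$, the class of $\omega/dG$ on the fibre $G=s$ expands in terms $s^{\alpha-1}(\log s)^jA$, with $\alpha>0$ and $A$ flat. Let $\cV^\alpha\subset\Omega_G$ be the image of the forms whose exponents are all at least $\alpha$. We use the following facts from \cite{SS,Ste,V2,MS}. They are compatible with finite groups preserving $G$.
\begin{enumerate}
\item[(V1)] $G\cV^\alpha\subset\cV^{\alpha+1}$, and $\dim\Omega_G/\cV^{>N-q}=\dim F^qH$ for all integers $q$.
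\item[(V2)] There is an isomorphism $\Gr_\cV^{N-q}\Omega_G\cong\Gr^q_FH_1$ with the following property. If $\omega/dG=s^{N-q-1}A$ with $A$ monodromy invariant, then $A\in F^qH_1$, and the class of $\omega$ corresponds to that of $A$.
\item[(V3)] The residue pairing on $\Omega_G$ is perfect, $G$ is self-adjoint, and $(\cV^{>\alpha})^\perp=\cV^{N-\alpha}$.
\item[(V4)] Monodromy invariant classes have weight at most $N$.
\end{enumerate}

\section{The vanishing scheme of a syzygy matrix}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Choose coordinates with $\ell=x_0$ and $p=(1:0:\dots:0)$, and put $g=f(1,y)$. The entries of the first row of $M_f$ generate the ideal
\[
K=(\partial_1f,\dots,\partial_nf):\partial_0f .
\]
The Euler relation gives $\partial_0f(1,y)\equiv d\cdot g$ modulo $J_g$. Hence $K\sO_p=J_g:g$, and $\sO_p/K\sO_p\cong gM(g)$. We conclude by \eqref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
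We may take $V(x_0)$ transversal to $V$. Then $\partial_1f,\dots,\partial_nf$ define a finite complete intersection $\Gamma$, and $K$ is the ideal of the subscheme $\Lambda$ residual to $\Sigma_f$ in $\Gamma$. By (1), $p\notin\Lambda$. So $\Sigma_f$ is Gorenstein at $p$, and it has a unique subscheme $\Sigma'$ of colength one which differs from it at $p$. The scheme residual to $\Sigma'$ is $\Lambda\cup\{p\}$.

Vector fields tangent to $V$ vanish at $p$. Therefore a syzygy is nonzero at $p$ if and only if $A_0(p)\ne0$. Such a syzygy exists in degree $j$ if and only if $\dim(I_\Lambda/I_{\Lambda\cup\{p\}})_j=1$.

Put $k=n(d-2)-1-j$. The Cayley--Bacharach theorem \cite[CB7]{EGH} says that $\dim(I_{\Gamma'}/I_\Gamma)_j=h^1(\cI_{\Gamma''}(k))$ for residual subschemes $\Gamma',\Gamma''$ of $\Gamma$. Hence
\[
\dim(I_\Lambda/I_{\Lambda\cup\{p\}})_j=h^1(\cI_{\Sigma_f}(k))-h^1(\cI_{\Sigma'}(k))=1-\dim(I_{\Sigma'}/I_{\Sigma_f})_k .
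\]
This equals $1$ exactly when $k<s_p$, that is, when $j\ge n(d-2)-s_p$.
\end{proof}

In particular, syzygies of degree $n(d-2)$ always suffice to test quasi-homogeneity. This degree is needed only when the singular locus is a single node.

\section{The upper bound}

Take $V(x_0)$ transversal to $V$, put $g=f(1,y)$ and $N=n+2$, and consider the family
\[
Y_s:\ f+z_1^d+z_2^d=sx_0^d\quad\text{in }\PP^N,\qquad Y=Y_0 .
\]
The hypersurface $Y_s$ is smooth for small $s\ne0$. The singular set $\Sigma$ of $Y$ consists of the points $(p:0:0)$ with $p\in{\rm Sing}\,V$. Near these points the family is $G=s$, where $G=g+z_1^d+z_2^d$. Let $\Omega$ and $H$ be the direct sums over $\Sigma$ of the spaces of Section 2.2.

Pairs of $d$-th roots of unity act on $(z_1,z_2)$. For $1\le a,b\le d-1$, let $\psi$ be the character of $z_1^{a-1}z_2^{b-1}dz_1\wedge dz_2$. We denote eigenspaces by superscripts. Then $\Omega^\psi\cong\bigoplus_pM(g)$, with $G$ acting as $g$. So $G$ has rank $\mu(V)-\tau(V)$ on $\Omega^\psi$. Since $\psi$ is nontrivial, the cohomology of $\PP^N$ does not contribute to the eigenspaces below.

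\begin{lemma}\label{key}
For every integer $q$ and every such $\psi$,
\[
\dim\,(\Omega/(\cV^{>N-q}+\ker G))^\psi\le\dim F^qH^{N-1}(Y_s)^\psi .
\]
\end{lemma}

\begin{proof}
The vanishing cycle sequence
\[
H^{N-1}_{\lim}(Y_s)^\psi\to H^\psi\to H^N(Y)^\psi\to0
\]
is an exact sequence of mixed Hodge structures \cite{Ste}. Together with (V1) it gives
\begin{equation}\label{vanishing}
\dim(\Omega/\cV^{>N-q})^\psi\le\dim F^qH^{N-1}(Y_s)^\psi+\dim F^qH^N(Y)^\psi .
\end{equation}

The section $Y_\infty=Y\cap V(x_0)$ is smooth and avoids $\Sigma$, and its complement is affine. So the Gysin map $H^{N-2}(Y_\infty)(-1)\to H^N(Y)$ is onto, and $H^N(Y)$ is pure of weight $N$. Let $E=H^{N-1}(\PP^N\setminus Y)$. By Poincar\'e duality, $E^\psi$ is dual to $H^N(Y)^{\bar\psi}(N)$. Hence $E^\psi$ is pure of weight $N$, and Hodge symmetry gives
\[
\dim F^qE^\psi=\dim F^qH^N(Y)^\psi.
\]
By \eqref{vanishing}, it remains to find this many elements of $\ker G$ in $\Omega^\psi$ which are independent modulo $\cV^{>N-q}$.

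Let $\iota:E\to H$ be the restriction to the Milnor fibres. We claim that it is injective on $E^\psi$. Suppose $\iota(\xi)=0$. The Milnor fibres have no cohomology in degree $N-2$. By the Wang sequence, $\xi$ therefore vanishes on the complement of $Y$ in a small ball around each point of $\Sigma$. So the residue of $\xi$ in $H^{N-2}(Y\setminus\Sigma)$ vanishes near $\Sigma$, and comes from $H^{N-2}(Y,\Sigma)^\psi$. This space is zero by the Lefschetz hyperplane theorem. Thus $\xi$ comes from $H^{N-1}(\PP^N\setminus\Sigma)^\psi=0$, which proves the claim.

Now let $\xi\in F^iE^\psi$, with $i\le N-1$, and put $j=N-i$. The Hodge filtration is contained in the pole order filtration \cite{DD}, \cite[Chapter 6]{D1}. So $\xi$ is represented by a closed form on $\PP^N$ with a pole of order at most $j$ along $Y$, which we may take in the $\psi$-eigenspace. Near each point of $\Sigma$, write this form as $\eta/G^j$ and put $\omega_\xi=d\eta/j$. Closedness means that
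\[
G\,\omega_\xi=dG\wedge\eta .
\]
Thus $\omega_\xi$ defines an element of $\ker G$. Moreover, on the fibre $G=s$ we have
\[
\omega_\xi/dG=\eta/s=s^{j-1}\iota(\xi),
\]
and $\iota(\xi)$ is monodromy invariant. By (V2), $\iota(\xi)\in F^iH_1$, and $\omega_\xi\in\cV^{N-i}$ lifts its class in $\Gr^i_FH_1$.

So $\iota$ preserves $F$ on $E^\psi+E^{\bar\psi}$. It is real, and it preserves weights by (V4). It is therefore an injective morphism of mixed Hodge structures on this space, and is injective on each $\Gr_F^i$. Let $\xi$ run through lifts of bases of $\Gr^i_FE^\psi$, for $i\ge q$. The corresponding elements $\omega_\xi$ are independent modulo $\cV^{>N-q}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $a_i=\dim\Gr_F^iH^{N-1}(Y_s)^\psi$. For any $q$,
\[
\mu(V)-\tau(V)=\dim(\Omega/(\cV^{>N-q}+\ker G))^\psi+\dim G(\cV^{>N-q})^\psi .
\]
By Lemma \ref{key}, the first term is at most $\sum_{i\ge q}a_i$.

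The residue pairing is perfect between $\Omega^\psi$ and $\Omega^{\bar\psi}$. By (V1) and (V3), the space $G(\cV^{>N-q})$ is orthogonal to $\cV^{>q-1}+\ker G$. So Lemma \ref{key}, applied to $\bar\psi$ and $N-q+1$, bounds the second term by
\[
\dim F^{N-q+1}H^{N-1}(Y_s)^{\bar\psi}=\sum_{i\le q-2}a_i .
\]
Hence $\mu(V)-\tau(V)\le\sum_{i\ne q-1}a_i$.

By Griffiths' theorem \cite{G}, the primitive part of $\Gr^i_FH^{N-1}(Y_s)$ is the part of degree $(N-i)d-N-1$ of the Jacobian ring of $Y_s$. Taking the eigenspace gives
\[
a_i=h_{(N-i)d-a-b-n-1}.
\]
Since $d\ge3$, the sum $a+b$ takes every value modulo $d$. So we can choose $a,b,q$ such that this index equals $k_0$ for $i=q-1$. The bound is then $B(n,d)$.
\end{proof}

\section{Hypersurfaces attaining the bound}

Let $\cS$ be the space spanned by the monomials of degree $d$ in $y_1,\dots,y_n$ whose exponents are all less than $c$, and whose first variable has odd index. For $1\le m\le n$ put
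\[
D_m=\CC[y_1,\dots,y_m]/(y_1^c,\dots,y_{m-1}^c,y_m^{c-1}).
\]
This algebra has socle degree $\sigma=m(c-1)-1$. We let $y_{m+1},\dots,y_n$ act on it as zero.

\begin{lemma}\label{lef}
If $d$ is even or $m\le4$, a general $P\in\cS$ is Lefschetz on $D_m$.
\end{lemma}

\begin{proof}
It suffices to find one such form, and we may ignore monomials divisible by some $y_i^c$.

Let $Q$ be an operator of degree two on a graded space. We say that the space is \emph{centred at $\kappa$} if it is a direct sum of strings $v,Qv,\dots,Q^ev$, with $Q^{e+1}v=0$, whose first and last degrees have mean $\kappa$. Then $Q^j$ is injective in degree $i$ whenever $i+j\le\kappa$. By the Clebsch--Gordan rule, centres add under tensor products. The monomial basis shows that $\CC[x,y]/(x^c,y^c)$ is centred at $c-1$ for the operator $xy$.

\medskip\noindent{\bf Case 1: $d$ even.} Put
\[
Q=\begin{cases}y_1y_2+y_3y_4+\dots+y_{m-1}y_m&\text{for $m$ even,}\\
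y_1y_2+\dots+y_{m-2}y_{m-1}+y_m^2&\text{for $m$ odd.}\end{cases}
\]
The algebra $D_m$ is a tensor product, with one factor for each term of $Q$. All factors but the last are centred at $c-1$.

For $m$ even, the last factor is $\CC[x,y]/(x^c,y^{c-1})$, whose strings are centred at $c-2$ or $c-1$. For $m$ odd, it is $\CC[y]/(y^{c-1})$, whose two strings are centred at $(c-3)/2$ and $(c-1)/2$. In both cases $D_m$ is a sum of two spaces centred at $(\sigma\pm1)/2$.

Since $\sigma$ is odd and $d$ is even, $2i+d\le\sigma$ implies $i+d/2\le(\sigma-1)/2$. So $Q^{d/2}$ is Lefschetz. The first variable of each of its monomials has odd index.

\medskip\noindent{\bf Case 2: $d$ odd.} For $m=1$ there is nothing to prove. Let $A$ be a monomial complete intersection with relation $y_1^c$ and socle degree $\sigma_A\le3c-2$, and let $L$ be a general linear form. We claim that $y_1L^c$ is Lefschetz on $A$. Indeed, $2i+d\le\sigma_A$ forces $i\le c-2$. Then $y_1$ embeds $A_i$ in $y_1A\cong A/(y_1^{c-1})$, and $L^c$ is injective there by Stanley's theorem. This settles $m=2,3$.

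Let $m=4$ and $w=y_3+y_4$. Decompose $\CC[y_3,y_4]/(y_3^c,y_4^{c-1})$ into strings for $w$. Then $D_4$ becomes a sum of shifts of the algebras
\[
A^{(e)}=\CC[y_1,y_2,w]/(y_1^c,y_2^c,w^e),\qquad e=2,4,\dots,2c-2,
\]
all symmetric about the same degree. The forms of degree $d$ in $\CC w^d+y_1\CC[y_1,y_2,w]$ act as elements of $\cS$ and preserve the summands. By openness, it is enough to find one such Lefschetz form for each $e$ separately. The socle degree of $A^{(e)}$ is $2c+e-3$, so the claim above covers $e\le c$.

For $e>c$ take $w(w^2+y_1y_2)^{c/2}$. If $2i+d\le2c+e-3$, then $i\le e-2$. So $w$ embeds $A^{(e)}_i$ in $wA^{(e)}\cong A^{(e-1)}$. As $e-1$ is odd, this algebra is centred at $c-2+e/2$ for the operator $w^2+y_1y_2$. Finally $i+c/2\le c-2+e/2$, which gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
We start from the chain polynomial
\[
f_0=x_0x_1^c+x_1x_2^c+\dots+x_{n-1}x_n^c,\qquad g_0=f_0(1,y);
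\]
compare the homology projective spaces of \cite{BD}. The only singular point of $V(f_0)$ is $p=(1:0:\dots:0)$. The polynomial $g_0$ is weighted homogeneous of weight one for the weights $w_i=(1-(-1/c)^i)/d$. Hence
\[
\mu(g_0)=\prod_i\Big(\frac1{w_i}-1\Big)=\frac{c^{n+1}+(-1)^n}d .
\]

\medskip\noindent{\bf Step 1: a deformation.} A monomial $y^b\in\cS$ has weight
\[
w(b)=1+\frac1d\sum_i(-1)^{i-1}b_ic^{-i}>1,
\]
because its first variable has odd index and all $b_i\le c-1$. Given $P=\sum p_by^b\in\cS$, put
\[
f_s=f_0+s\sum_b\frac{p_b}{1-w(b)}\,x^b,\qquad g_s=f_s(1,y).
\]
For small $s$, the hypersurface $V(f_s)$ has isolated singularities. The germ $g_s$ is semi-quasi-homogeneous with principal part $g_0$, so the algebras $M(g_s)$ form a flat family. We have
\[
g_s-\sum_i w_iy_i\partial_ig_s=sP.
\]
By \eqref{rank} and semicontinuity, for small $s\ne0$ the number $\mu_p-\tau_p$ is at least the rank of $P$ on $M(g_0)$.

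\medskip\noindent{\bf Step 2: a monomial degeneration.} We use the familiar monomial basis for chain polynomials, see \cite{K}. With $y_0=1$, the ideal $J$ of the partials of $g_0$ is generated by
\[
y_{i+1}^c+c\,y_{i-1}y_i^{c-1}\quad(1\le i<n),\qquad y_{n-1}y_n^{c-1}.
\]
It contains each term of $g_0$, in particular $y_1^c$. For $m=n,n-2,\dots\ge1$, put
\[
u_m=y_{m+2}^{c-1}y_{m+4}^{c-1}\cdots y_n^{c-1}\quad(u_n=1),\qquad v_m=y_{m-1}y_m^{c-1}u_m .
\]
Then $v_n\in J$, and $y_{m-1}^{c-1}v_m\equiv-c\,v_{m-2}$ modulo $J$ for $m\ge3$. So all the $v_m$ lie in $J$. For the lexicographic order with $y_n>\dots>y_1$, the initial ideal of $J$ thus contains the ideal $J'$ generated by the $y_i^c$ and the $v_m$.

The ideals $(u_m)$ filter $\CC[y]/J'$ with quotients $D_n,D_{n-2},\dots$. When $n$ is even there is one more quotient, of dimension one, spanned by $y_2^{c-1}y_4^{c-1}\cdots y_n^{c-1}$. The dimensions add up to $c^n-c^{n-1}+\dots+(-1)^n=\mu(g_0)$. Hence $J'$ is the initial ideal of $J$.

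So $J'$ is a flat limit of translates of $J$ under the diagonal torus. This torus preserves $\cS$. Therefore the generic rank of $P\in\cS$ on $M(g_0)$ is at least its generic rank on $\CC[y]/J'$.

\medskip\noindent{\bf Step 3: counting.} Assume that $d$ is even or $n\le4$, and take $P$ general. We have $[d][c-1]=[c]^2-t^{c-1}$. So Lemma \ref{lef} and \eqref{coker} give
\[
\dim D_m/PD_m=\gamma_{m+1}-\gamma_{m-1}.
\]
Sum over the quotients of the filtration, including the last one when $n$ is even. The sum telescopes, and the cokernel of $P$ on $\CC[y]/J'$ has dimension at most $\gamma_{n+1}-\varepsilon_n$. By \eqref{Bformula}, we obtain $\mu_p-\tau_p\ge B(n,d)$.

\medskip\noindent{\bf Step 4: arbitrary $n$ and $d$.} Take $f=x_0L^c+x_1^d+\dots+x_n^d$, where $L$ is a general linear form in $x_1,\dots,x_n$. The only singular point is $p$. It is semi-quasi-homogeneous with principal part of type $L^c+y_2^d+\dots+y_n^d$, so $\mu_p=(c-1)c^{n-1}$.

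The dehomogenized partials of $f$ have top degree forms $L^c,y_1^c,\dots,y_n^c$, up to scalars. So $\tau_p\le\gamma_{n+1}$ by Stanley's theorem and \eqref{coker}. Hence
\[
B(n,d)-(\mu_p-\tau_p)\le\frac{c^{n-1}+(-1)^n}{c+1}+\varepsilon_n\le c^{n-2}.\qedhere
\]
\end{proof}

\section{Reduced plane curves}

Let $C=V(f)$ be a reduced plane curve with components $C_i=V(f_i)$, $1\le i\le m$, and let $U$ be its complement. Its Euler characteristic is $\chi(U)=(d-1)(d-2)+1-\mu(C)$.

The syzygies form a rank two bundle $\cE$ with $c_1=1-d$ and $c_2=(d-1)^2-\tau(C)$. One has $\cE(1)\cong T(-\log C)$ and $\cE(d-2)\cong\Omega^1(\log C)$. A syzygy $\rho$ of degree $r$ with coprime entries vanishes, as a section of $\cE(r)$, on a finite scheme $Z$. It gives an exact sequence
\begin{equation}\label{serre}
0\to\sO(-r)\to\cE\to\cI_Z(r+1-d)\to0 .
\end{equation}
Put $z=\deg Z$. Computing $c_2(\cE(r))$, we get
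\begin{equation}\label{zchi}
\mu(C)-\tau(C)=(r-1)(d-2-r)+z-\chi(U).
\end{equation}
So we must understand when $z>\chi(U)$.

A pencil with irreducible general member has at most two multiple members, and their multiplicities are coprime. Indeed, the complement of the base locus is simply connected, so the orbifold fundamental group of the base is trivial. We write such a pencil as $\langle G^a,H^b\rangle$, with $a,b\ge1$ coprime, where $G$, $H$ and all other members are not proper powers.

\begin{proposition}\label{pencil}
Let $\rho$ be a syzygy with coprime entries, of degree $r$ with $1\le r<d/2$. Suppose $z>\chi(U)$. Then $m\ge3$, and there is a pencil $\langle G^a,H^b\rangle$ as above with the following properties.
\begin{enumerate}
\item $\deg G=b$, $\deg H=a$ and $r\le a+b-2$.
\item Up to scalars, each $f_i$ is $G$, $H$ or a member of the pencil.
\item $\rho$ kills $G$ and $H$.
\end{enumerate}
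\end{proposition}

\begin{proof}
Let $\pi:X\to\PP^2$ be an embedded resolution of $C$, with reduced total transform $D$. For $0<k<d$ put
\[
L_k=\pi^*\sO(k)\big(-\lfloor \tfrac kd\pi^*C\rfloor\big),\qquad E_k^{p,q}=H^q(X,\Omega^p_X(\log D)\otimes L_k^{-1}),\qquad h_k^{p,q}=\dim E_k^{p,q}.
\]
These spaces are the Hodge pieces of the nontrivial monodromy eigenspaces in the cohomology of the connected affine surface $f=1$, see \cite[\S3]{EV}. They vanish unless $p+q\in\{1,2\}$, and their alternating sum of dimensions is $\chi(U)$. Hodge symmetry gives $h_k^{0,1}\le h_{d-k}^{1,0}$. For $\omega\in E_k^{1,0}$, the multivalued form $f^{k/d}\omega$ is closed.

\medskip\noindent{\bf Step 1: Walther's inequality.} The sheaf $\pi_*(\Omega_X^1(\log D)\otimes L_k^{-1})$ has finite colength in $\cE(d-2-k)$. Hence $E_k^{1,0}\subset H^0(\cE(d-2-k))$, and the Leray sequence gives $h^1(\cE(d-2-k))\le h_k^{1,1}$.

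Let $r\le k\le d-r$. By \eqref{serre}, $h^1(\cE(d-2-k))=z$, and all sections of $\cE(d-2-k)$ are multiples of $\rho$. Therefore
\begin{equation}\label{hodge}
0<z-\chi(U)\le h_k^{1,0}+h_k^{0,1}-h_k^{2,0}\qquad(r\le k\le d-r).
\end{equation}
There is no syzygy of degree less than $r$, so $h^{0,1}_k=0$ for $k\le r+1$. Thus $h_k^{1,0}>h_k^{2,0}$ for $k=r$ and $k=r+1$.

\medskip\noindent{\bf Step 2: the pencil.} Choose nonzero $\omega_r\in E_r^{1,0}$ and $\omega_{r+1}\in E^{1,0}_{r+1}$. Then $\omega_{r+1}=\phi\,\omega_r$, with $\phi$ rational and homogeneous of degree $-1$. Closedness shows that $u=f\phi^d$ satisfies $du\wedge\omega_r=0$. This function is not constant, since $f$ is reduced.

By L\"uroth's theorem, the algebraic closure of $\CC(u)$ in $\CC(\PP^2)$ is a field $\CC(t)$. The function $t$ defines a pencil $\langle G^a,H^b\rangle$ with irreducible general member, to which $\rho$ is tangent. Let $n_\lambda$ be the order of $u\in\CC(t)$ at $\lambda\in\PP^1$. If a curve $A$ has multiplicity $M$ in the member over $\lambda$, then
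\begin{equation}\label{cong}
Mn_\lambda\equiv1\pmod d\ \text{ if }A\subset C,\qquad Mn_\lambda\equiv0\pmod d\ \text{ otherwise.}
\end{equation}
Each $C_i$ lies in a member, because $u$ has nonzero order along it. We claim that
\begin{equation}\label{three}
\text{for $r\le k\le d-r$, there are at least three $\lambda$ with $kn_\lambda\not\equiv0\pmod d$.}
\end{equation}
By \eqref{hodge}, after replacing $k$ by $d-k$ if necessary, there is a nonzero $\omega\in E^{1,0}_k$. It is proportional to $\omega_r$. So the closed form $f^{k/d}\omega$ equals $u^{k/d}v(t)\,dt$, with $v$ rational.

Let $\delta_\lambda-1$ be the order of this form at $\lambda\in\PP^1$. Then $\delta_\lambda\equiv kn_\lambda/d$ modulo integers, and $\sum(1-\delta_\lambda)=2$. Along $A$ the form has order $M\delta_\lambda-1$. It is holomorphic on $U$, and has order at least $k/d-1$ along $C$. So every $\delta_\lambda$ is positive. At least three of them must then lie in $(0,1)$, which proves \eqref{three}.

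By \eqref{cong}, a member containing no $C_i$ can count in \eqref{three} only if it is $G^a$ with $a\nmid k$, or $H^b$ with $b\nmid k$.

\medskip\noindent{\bf Step 3: $m\neq1$.} Suppose $C$ is irreducible. The three members in \eqref{three} are $G^a$, $H^b$ and the member $P$ containing $C$. Let $a'\mid a$ and $b'\mid b$ be the orders modulo $d$ of the $n_\lambda$ for the first two. They are coprime and at least $2$; say $a'<b'$. The third $n_\lambda$ is a unit modulo $d$, and the three add up to zero modulo $d$. Hence $d=a'b'$.

By \eqref{cong}, $P=f^{j}K^d$ for some $j\ge1$ and some form $K$. So $\deg P=dw$ with $w=j+\deg K$, and $\deg P_{\rm red}\le d+w-1$. The form $aH\,dG-bG\,dH$ is divisible by $P/P_{\rm red}$. The quotient defines a vector field tangent to $C$, and hence a nonzero syzygy. Comparing degrees,
\[
r+2\le\deg G+\deg H-\deg P+\deg P_{\rm red}\le w(a'+b'-d+1)+d-1\le a'+b' .
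\]
If $a'=2$, the interval $[r,d-r]$ contains $d/2=b'$. Otherwise it contains at least $(a'-2)(b'-2)+1\ge a'$ integers, and so a multiple of $a'$. Either conclusion contradicts \eqref{three}.

\medskip\noindent{\bf Step 4: the structure of $C$.} Let $\xi=d\log(f_i^{\deg f_j}/f_j^{\deg f_i})$ for $i\ne j$. If $\xi\wedge dt\neq0$, then wedging with $\xi$ embeds $E_r^{1,0}$ in $E_r^{2,0}$, against Step 1. So these quotients lie in $\CC(t)$, and each $C_i$ is the support of a member. This gives (2).

The divisor of $\phi$ is now a rational combination of members. Being integral, it is an integral combination of the divisors of $G$, $H$ and other members. It has degree $-1$, so $\deg G$ and $\deg H$ are coprime. Hence $\deg G=b$ and $\deg H=a$.

The vector $\nabla G\times\nabla H$ is a syzygy of degree $a+b-2$. Like $\rho$, it kills $f$ and $t$, so it is a multiple of $\rho$. This gives (1) and (3).

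Finally, suppose $m=2$. If $f_1$ and $f_2$ are both members, then $k=ab=d/2$ contradicts \eqref{three}. Otherwise, say $f_1=H$ with $b\ge2$. Then \eqref{three} forces $a\ge2$ and $f_2\neq G$, so $d=ab+a$. Now
\begin{equation}\label{room}
ab+a-2r+1\ge(a-2)(b-1)+3>a .
\end{equation}
So $[r,d-r]$ contains a multiple of $a$, which again contradicts \eqref{three}.
\end{proof}

We also need a variant of Suzuki's inequality for fibres of maps on affine surfaces. Below, $\mu(A)$ is the sum of the Milnor numbers of a reduced curve $A$.

\begin{lemma}\label{fibre}
Let $t$ be a regular function on a smooth affine surface, with connected general fibre $\Phi$. Let $A$ be the reduced curve underlying a fibre. Then $b_1(A)+\mu(A)\le b_1(\Phi)$.
\end{lemma}

\begin{proof}
Embed the surface in an affine space, and take a ball large enough to contain the topology of $A$. Let $S$ be the part of a nearby fibre $\Phi$ in this ball. By the maximum principle, $\Phi\setminus S$ has no relatively compact component, so $b_1(S)\le b_1(\Phi)$.

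Let $A_0$ be a connected component of $A$, and let $S_0$ be the part of $S$ near it. It suffices to show $b_1(S_0)\ge b_1(A_0)+\mu(A_0)$. If $A_0$ is smooth, $S_0$ is a finite covering of it up to homotopy, and this is clear.

Otherwise $S_0$ is made of local Milnor fibres and of finite coverings of the components of $A_0\setminus{\rm Sing}\,A_0$. These components have $\chi\le0$. If $t=\prod g_j^{M_j}$ at a singular point $q$, with the $g_j$ irreducible, A'Campo's formula \cite{AC} shows that the Milnor fibre has Euler characteristic
\[
\sum_jM_j\Big(1-\mu(g_j)-\sum_{l\ne j}(g_j\cdot g_l)\Big).
\]
Each bracket is at most $0$, and the brackets add up to $1-\mu_q(A)$. Hence $\chi(S_0)\le\chi(A_0)-\mu(A_0)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For $r=d/2$, statement (a) is Theorem \ref{main}(3). Let $r<d/2$, and let $\rho$ be a syzygy of least degree. Suppose (a) fails. Then $z>\chi(U)$ by \eqref{zchi}, and Proposition \ref{pencil} applies. As a vector field on $\PP^2$, $\rho$ has isolated zeros, since it has coprime entries and kills all the $f_i$. Let $\Phi_\lambda$ be the support of a member minus the base locus, and let $\Phi$ be the general one.

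\medskip\noindent{\bf Step 1: $Z$ contains no base point.} Let $C'$ be the union of two components of $C$, chosen as follows. If two of the $f_i$ are members, take those. Otherwise $a,b\ge2$, and we take $H$ and the one $f_i$ which is a member. Then $\rho$ is a syzygy of $C'$. Moreover $2r<\deg C'$, by $r\le a+b-2$ and \eqref{room}. Since $C'$ has only two components, Proposition \ref{pencil} gives $z'\le\chi(U')$, with the obvious notation.

Now add the other components one at a time. For a curve with local equation $g$, the ideal $\cI_Z$ consists of the functions $\det(\theta,\rho)/g$, with $\theta$ tangent to the curve. If $\det(\theta,\rho)$ vanishes on $C_i$, then $\theta$ is tangent to $C_i$, because $\rho$ is. So adding $C_i$ replaces $\cI_Z$ by $\cI_Z:f_i$.

If the final scheme $Z$ contained a base point, $z$ would therefore drop by at least one at each step. But $\chi(U)$ drops by at most one, since we remove an irreducible affine curve. This would give $z\le\chi(U)$, a contradiction.

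\medskip\noindent{\bf Step 2: the general member.} Near a point $q\in U$, the field $\rho$ has the holomorphic first integral $t$. So the length of $Z$ at $q$ is the Milnor number of the curve $\Phi_\lambda$ through $q$, by \cite[Theorem 4]{CLS}. Let $z_U$ be the sum of these numbers.

Near a point $q\in C$ outside the base locus, $\rho$ is a unit times the Hamiltonian field of a suitable local equation $g$ of $C$. So $\cI_Z=J_g:g$ there, and this ideal has colength $\mu_q-\tau_q$.

Put $\beta=b_1(\Phi)$. Lemma \ref{fibre}, applied on the surfaces $\PP^2\setminus C_j$, gives
\[
\mu(\Phi_\lambda)\le\beta,\qquad \mu(\Phi_\lambda)\le\chi(\Phi_\lambda)-\chi(\Phi)
\]
for all $\lambda$. Therefore
\begin{equation}\label{euler}
\chi(U)=(2-m)\chi(\Phi)+\sum_{\Phi_\lambda\subset U}\big(\chi(\Phi_\lambda)-\chi(\Phi)\big)\ge(m-2)(\beta-1)+z_U .
\end{equation}
Suppose $\beta\ge1$. By \cite{A1}, $4(\mu_q-\tau_q)<\mu_q$ at each singular point. So each $C_i$ contributes at most $(\beta-1)/4$ to $z$. Since $m/4\le m-2$, we get $z\le\chi(U)$, a contradiction.

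Hence $\beta=0$, and $\Phi$ is an affine line. All the $\Phi_\lambda$ are smooth, so $z=0$. Then \eqref{serre} splits and $C$ is free.

\medskip\noindent{\bf Step 3: the numerical statements.} Resolving the base locus gives a $\PP^1$-fibration with exactly one horizontal exceptional curve. The Picard number of this surface is one plus the number of exceptional curves. It is also two plus the sum over all fibres of the number of components minus one. Comparing these, every member has irreducible support. So all the $\Phi_\lambda$ are affine lines, and $\chi(U)=2-m$ by \eqref{euler}. The equality in (b) now follows from \eqref{zchi}.

At least $m-2$ components have degree $ab\ge a+b-1\ge r+1$. The other two have total degree at least $a+b\ge r+2$. Hence $d\ge(m-1)(r+1)+1$. The following examples prove the last assertions.
\end{proof}

\begin{example}
For $1\le r\le d/2$ take
\[
f=x_0x_1^{d-1}+x_2^d+x_1^{r-1}x_2^{d-r+1},\qquad Q=d\,x_2^{r-1}+(d-r+1)x_1^{r-1};
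\]
compare \cite{DS1}. The syzygy $(-(d-1)x_0Q,\ x_1Q,\ -(r-1)x_1^{r-1}x_2)$ has coprime entries and vanishes at $(0:0:1)\in U$. So $z\ge1$, and by \eqref{serre} the least degree of a syzygy is $r$. The curve is an affine line plus one point, so $\chi(U)=1$. By \eqref{zchi}, equality holds in (a).
\end{example}

\begin{example}
For $r\ge1$ and $m\ge3$ take
\[
f=x_0\prod_{i=1}^{m-1}\big(x_0^rx_2-x_1^{r+1}-i\,x_0^{r+1}\big),\qquad d=(m-1)(r+1)+1 .
\]
The syzygy $(0,x_0^r,(r+1)x_1^r)$ has least degree, and $\chi(U)=2-m<0$. So $C$ is of type (b), with $m-1=(d-1)/(r+1)$. For $r=1$ these are the P\l oski curves of odd degree.
\end{example}

\section{Final comments}

Two questions remain open. The first is whether $B(n,d)$ is attained when $d$ is odd and $n\ge5$. In Section 5 the parity of $d$ is used only in Lemma \ref{lef}. A positive answer would therefore follow from the existence of Lefschetz forms of odd degree in $\cS$ on the algebras $D_m$, $m\ge5$.

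The second concerns plane curves with $r>d/2$. Theorem \ref{main} gives $\mu(C)-\tau(C)\le\lfloor(d-3)^2/4\rfloor$ for them, but we do not know the optimal bound as a function of $r$ in this range.

\end{document}
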